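\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Gs}{G_{\mathrm{sc}}}
\newcommand{\bba}{\mathbf a}
\newcommand{\bbf}{\mathbf f}
\newcommand{\I}{\mathcal I}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\tX}{\widetilde X}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{On the normal locus of Schubert varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a tamely ramified, absolutely almost simple group over $k(\!(t)\!)$ such that $\operatorname{char}(k)$ divides $\#\pi_1(G)$. Haines, Louren\c{c}o and Richarz showed that almost all Schubert varieties for $G$ are non-normal, although regular in codimension $1$. We locate the non-normal points. We give the optimal lower bound for the codimension of the non-normal locus, and a uniform upper bound. We determine this locus for all Schubert varieties in affine Grassmannians at absolutely special level, for all Schubert varieties of split groups of types $A$ and $C$, and for a set of density one in every type.
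\end{abstract}

\maketitle

\section{Introduction}

Schubert varieties in affine flag varieties describe the singularities of local models and of moduli spaces of shtukas. Let $k$ be an algebraically closed field of characteristic $p>0$, let $F=k(\!(t)\!)$, and let $G$ be a tamely ramified, absolutely almost simple, semisimple $F$-group. If $p\nmid\#\pi_1(G)$, all Schubert varieties for $G$ are normal \cite{Fal03,PR08}. From now on we assume $p\mid\#\pi_1(G)$.

By the theorem of Haines--Louren\c{c}o--Richarz \cite[Thm.~1.1]{HLR}, only finitely many Schubert varieties are then normal. The others are regular in codimension $1$ and fail (S2). Bieker--Richarz \cite{BR} and Bieker \cite{Bie} listed the normal $L^+G$-orbit closures in affine Grassmannians, and \cite{Bie} also treats Iwahori orbit closures in the affine Grassmannian of $\PGL_n$ and the flag variety of $\mathrm{PU}_3$. These classifications say whether a Schubert variety has a non-normal point. This paper is about where such points lie, a problem raised in \cite[\S1]{BR} for $L^+G$-orbit closures.

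Fix an alcove $\bba$. Let $W$ be the affine Weyl group, $\Sigma$ the \'echelonnage root system, and $\Pi$ the set of nodes of its Dynkin diagram. For $\lambda\in Q^\vee=\mathbb Z\Sigma^\vee$, let $t_\lambda\in W$ be the translation by $\lambda$. For $w\in W$, let $S_w$ be the Schubert variety in the full affine flag variety of $G$. Up to isomorphism, any Schubert variety in a partial affine flag variety is the base of a smooth surjection from some $S_w$, with $w$ longest in a coset $wW_\bbf$ \cite[\S2]{HLR}. So it suffices to consider the $S_w$.

Call $J\subset\Pi$ \emph{critical} if $p$ divides the order of the fundamental group of the derived group of the standard Levi subgroup $M_J\subset G$. Let $d$ be the least size of a critical set. In the labelling of \cite{Bou68}, with absolute nodes in the last three rows, we have:
\[
\begin{array}{l|l|c}
G&\text{minimal critical sets}&d\\ \hline
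\SL_n/\mu_m&\{i: p\nmid i\}&n-n/p\\
\mathrm{SO}_{2n+1}&\{n\}&1\\
\mathrm{PSp}_{2n}&\{i: i\text{ odd}\}&\lceil n/2\rceil\\
\mathrm{SO}_{2n};\ \mathrm{PSO}_{2n},\ n\text{ odd}&\{n-1,n\}&2\\
\text{half-spin of type }D_n&\{1,3,\dots,n-3\}\text{ and one of }n-1,n&n/2\\
\mathrm{PSO}_{2n},\ n\text{ even}&\text{the three sets in the two previous rows}&2\\
E_6&\{1,3,5,6\}&4\\
E_7&\{2,5,7\}&3\\
\SU_n/\mu_m&\text{the orbits }\{i,n-i\}\text{ with }p\nmid i&(n-n/p)/2\\
{}^2E_6&\text{the orbits }\{1,6\},\{3,5\}&2\\
{}^3D_4&\text{the orbit }\{1,3,4\}&1
\end{array}
\]
Put $r=1$ if $G$ is split of type $A$, $D$ or $E$, put $r=3$ in type ${}^3D_4$, and put $r=2$ otherwise. Call $w\in W$ \emph{$n$-regular} if at least $n$ walls in each root direction separate $\bba$ from $w\bba$. For $n\geq1$, this singles out a Weyl chamber, the one in whose direction $w\bba$ lies. The $n$-regular elements have density one in $W$.

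\begin{thm}[\S\ref{codim.sec}]\label{main.thm}
\leavevmode
\begin{enumerate}
\item Every $S_w$ is normal and Cohen--Macaulay outside a closed subset of codimension at least $2d$.
\item There is a constant $N=N(G)$ such that the non-normal locus of every non-normal $S_w$ has codimension at most $N$.
\item Let $w$ be $(r+2)$-regular, and let $\al_i$ be the simple roots of its chamber. Then the non-normal locus of $S_w$ is
\[
\bigcup_J S_{t_{-\beta_J}w},\qquad \beta_J=\sum_{i\in J}\al_i^\vee,
\]
where $J$ runs over the minimal critical sets. Its codimension is exactly $2d$.
\end{enumerate}
\end{thm}

Part (1) improves the bound $2$ for the codimension given by \cite{HLR}, and by (3) it is optimal for every $G$ and in every partial affine flag variety. For $\PGL_p$, for example, the bound is $2(p-1)$. Part (2) strengthens the finiteness statement of \cite{HLR}. Since $S_w$ is regular in codimension $1$, its non-normal locus is also its non-Cohen--Macaulay locus.

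The theorem comes from a pointwise criterion. Write $*$ for the Demazure product. For $v\leq w$ and a Weyl chamber $C$ with simple roots $\al_i$, $i\in\Pi$, choose $\nu\in Q^\vee$ deep in $C$ and put
\[
J_C(v,w)=\{i\in\Pi: t_{\nu+\al_i^\vee}\,v\leq t_\nu*w\},\qquad J(v,w)=\bigcap_C J_C(v,w).
\]
These sets do not depend on $\nu$ (Proposition \ref{poles.prop}).

\begin{thm}[Props.~\ref{necessary.prop}, \ref{regular.prop}, \ref{special.prop}, \ref{AC.prop}]\label{local.thm}
Let $v\leq w$. If $S_w$ is not normal at $v$, then $J(v,w)$ is critical. The converse holds in each of the following cases:
\begin{enumerate}
\item[(a)] $v$ is $r$-regular;
\item[(b)] $v$ and $w$ are longest in their cosets modulo $W_y$ for a special vertex $y$ of $\bba$, assumed absolutely special if $G$ is an odd unitary group;
\item[(c)] $G$ is split of type $A$ or $C$.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)} it suffices to test $J_C(v,w)$ for the chamber $C$ of $v$.
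\end{thm}

Case (b) determines the normal locus of every Iwahori orbit closure in the affine Grassmannian at $y$. For $L^+G$-orbit closures it takes the following form.

\begin{cor}[\S\ref{special.sec}]\label{Gr.cor}
At an absolutely special vertex, $\Gr_{\leq\mu}$ is normal along the orbit of a dominant $\lambda\leq\mu$ if and only if the support of $\mu-\lambda$ is not critical.
\end{cor}

The ``if'' part also follows from the Levi lemmas of \cite{BR,Bie}. For minuscule $\lambda$ and split or adjoint $G$, the corollary is the criterion of \cite[Thm.~1.1]{Bie}.

One would like the converse in Theorem \ref{local.thm} to hold at every point for every group. This is false for $\mathrm{PU}_3$ (Example \ref{PU3.ex}). For split groups of types $B$, $D$, $E$ we have not been able to decide it outside cases (a) and (b).

Here is the idea of the proof. As in \cite{HLR}, non-normality means that a central vector such as $t^{-1}z$ is tangent to the simply connected Schubert variety. Moving in this direction raises the pole order of certain generalized minors, which gives the necessary condition. Conversely, we build tangent vectors inside subgroups of rank one.

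Bounding poles in fundamental representations goes back to Finkelberg--Mirkovi\'c \cite{FM99}. Such bounds, and rank one subgroups, are used to study tangent spaces of $L^+G$-orbit closures in \cite{PZ23,KPZ,BHY}. The notion of positivity in \S\ref{poles.sec}, and the idea of testing the Bruhat order in a single chamber, are those of Schremmer \cite{Sch}. His formula for Demazure products computes $t_\nu*w$ from the quantum Bruhat graph.

\subsection{Leitfaden}
Section \ref{criterion.sec} localizes the tangent space criterion of \cite{HLR}. Section \ref{poles.sec} proves the necessary condition, which already gives Theorem \ref{main.thm}(1). Section \ref{rankone.sec} constructs tangent vectors, and Section \ref{locus.sec} uses them to prove the converses. Theorem \ref{main.thm} is proved in Section \ref{codim.sec}.

\section{A local normality criterion}\label{criterion.sec}

Let $F'=k(\!(u)\!)$, with $u^e=t$, be the splitting field of $G$, and let $\Gamma$ be its Galois group. Write the simply connected cover as $\Gs=(\operatorname{Res}_{F'/F}H_{F'})^\sigma$. Here $H$ is a pinned $k$-group, and $\sigma$ combines a pinned automorphism $\sigma_0$ of order $e$ with a generator of $\Gamma$. Let $T\subset\Gs$ be the resulting maximal torus. We take $\bba$ in its apartment, and $\dot x\in\Gs(F)$ denotes a lift of $x\in W$.

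Let $\I\subset L\Gs$ be the Iwahori group of $\bba$. Let $X_w\subset L\Gs/\I$ be the Schubert variety and $\tX_w\subset L\Gs$ its preimage. The scheme $\tX_w$ is integral, and $\I(k)\dot w\I(k)$ is dense in it. Multiplication maps $\tX_x\times\tX_{x'}$ dominantly to $\tX_{x*x'}$.

Let $\h$ be the Lie algebra of the pinned torus of $H$, and $\z\subset\h$ that of the subgroup $Z$ corresponding to $\ker(\Gs\to G)$. For a $\sigma_0$-stable subspace $\mathfrak m\subset\h$ put
\[
\mathfrak m^{(n)}=(u^{-n}\mathfrak m)^\sigma\subset\operatorname{Lie}T.
\]
Since $p\nmid e$, this operation commutes with sums of subspaces. Let $Y$ be a reduced union of varieties $X_x$. We say that $\xi\in\operatorname{Lie}T$ is \emph{tangent to $Y$ at $v$} if $(1+\ve\xi)\dot v$ defines a $k[\ve]/(\ve^2)$-point of $Y$. For $v\in Y$, such $\xi$ form a $k$-vector space.

\begin{lem}\label{criterion.lem}
Let $v\leq w$. Then $S_w$ is non-normal at $v$ if and only if some nonzero $\xi\in\bigoplus_{n\geq1}\z^{(n)}$ is tangent to $X_w$ at $v$. At its normal points, $S_w$ is Cohen--Macaulay.
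\end{lem}

\begin{proof}
The variety $X_w$ is normal and Cohen--Macaulay \cite[Thm.~8.4]{PR08}. The map $X_w\to S_w$ is finite, birational and a universal homeomorphism \cite[proof of Prop.~2.1]{HLR}. It is therefore the normalization. By Nakayama's lemma, it is an isomorphism near $v$ if and only if it is injective on the tangent space at $v$.

At the base point, the kernel of the differential of the map of flag varieties is $\bigoplus_{n\geq1}\z^{(n)}$ \cite[Lem.~5.11, proof of Cor.~5.12]{HLR}. These vectors are central, so translation by $\dot v$ gives the same kernel at $v$.
\end{proof}

Fix a chamber $C$. The nodes $i\in\Pi$ correspond to the $\Gamma$-orbits of absolute simple roots. For $J\subset\Pi$, let $\h_J\subset\h$ be the span of the absolute simple coroots over $J$. It is the common kernel of the absolute fundamental weights over $\Pi\setminus J$. The space $\z_J=\z\cap\h_J$ does not depend on $C$, because the Weyl group fixes $\z$ pointwise.

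\begin{lem}\label{critical.lem}
The following are equivalent: $J$ is critical; $\z_J\neq0$; $\z_J^{(1)}\neq0$.
\end{lem}

\begin{proof}
The derived group of the Levi subgroup of $H$ attached to $J$ is simply connected. Its maximal torus $T_J$ has Lie algebra $\h_J$. So $J$ is critical if and only if $p$ divides the order of $Z\cap T_J$, that is, if and only if $\z_J\neq0$.

For $e=1$ we are done. If $e=2$, then $p$ is odd, so $H$ has type $A$ or $E_6$. Then $\sigma_0$ acts on the center by inversion, and $\z_J^{(1)}=u^{-1}\z_J$. If $e=3$, then $p=2$, and a nontrivial $\sigma_0$-stable subgroup of the center $\mu_2\times\mu_2$ is the whole center. Both primitive cube roots of unity are eigenvalues of $\sigma_0$ on its Lie algebra.
\end{proof}

The table in the introduction follows by restricting the fundamental weights to $\z$.

\section{Pole orders and the Bruhat order}\label{poles.sec}

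\subsection{Alcoves}
Choose a special origin, so that the walls are the hyperplanes $\al=n$ with $\al\in\Sigma$ and $n\in\mathbb Z$. Choose a point $q\in\bba$ and put
\[
\kappa(x,\al)=\lfloor\al(xq)\rfloor-\lfloor\al(q)\rfloor .
\]
This is the signed number of walls in direction $\al$ between $\bba$ and $x\bba$. We have
\[
\ell(x)=\sum_{\al>0}|\kappa(x,\al)|,\qquad \kappa(t_\lambda x,\al)=\kappa(x,\al)+\langle\al,\lambda\rangle .
\]
Call $x$ \emph{$C$-positive} if $\kappa(x,\al)\geq0$ for all roots $\al$ positive on $C$. Every $x$ is $C$-positive for some $C$: take $xq-q\in\overline C$. If $x$ is $C$-positive and $\nu\in\overline C$, then $\ell(t_\nu x)=\ell(t_\nu)+\ell(x)$. We will also use the standard fact that $x*w=xw'$ for some $w'\leq w$ with $\ell(xw')=\ell(x)+\ell(w')$.

\begin{lem}\label{bruhat.lem}
\leavevmode
\begin{enumerate}
\item If $\kappa(x,\al)\geq0$, then $x<t_{\al^\vee}x$.
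\item If $\ell(xv)=\ell(x)+\ell(v)$ and $xv\leq x*w$, then $v\leq w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The translation $t_{\al^\vee}$ is the product of the reflections in the next two walls beyond $x\bba$ in direction $\al$. Each of them increases the length.

(2) By induction we may assume that $x=s$ is simple. If $sw<w$, then $v<sv\leq w$. Otherwise $sv\leq sw$, and $s$ is a descent of both elements, so $v\leq w$.
\end{proof}

\subsection{Generalized minors}
Fix a chamber $C$, and let $TU$ and $TU^-$ be the corresponding Borel subgroup of $\Gs$ and its opposite. For $i\in\Pi$, choose an absolute fundamental weight $\omega_i$ over $i$. Let $F_i\in\{F,F'\}$ be its field of definition, with normalized valuation $\operatorname{ord}_i$. The coroot $\al_i^\vee$ is the image in $X_*(T)_\Gamma=Q^\vee$ of any absolute simple coroot over $i$, see \cite{Hai18}. An element $a\in T(F)$ acts on the apartment as the translation by
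\[
-\sum_i\operatorname{ord}_i(\omega_i(a))\,\al_i^\vee .
\]

Let $\Delta_i$ be the regular function on $(\Gs)_{F_i}$ with $\Delta_i(n^-an)=\omega_i(a)$ for $n^-\in U^-$, $a\in T$, $n\in U$. An element of $\Gs(F)$ lies in $U^-(F)T(F)U(F)$ if and only if no $\Delta_i$ vanishes on it.

Let $v,w\in W$. The Laurent coefficients of $\Delta_i(g\dot v^{-1})$ are regular functions of $g\in\tX_w$. They are not all zero, since $\I(k)$ is Zariski dense in $\Gs$. Put
\[
m_i=\max_{g\in\tX_w(k)}\bigl(-\operatorname{ord}_i\Delta_i(g\dot v^{-1})\bigr),\qquad \beta_C(v,w)=\sum_i m_i\al_i^\vee .
\]
The maximum can be computed on any dense subset. Since $\tX_w$ is reduced, $m_i$ bounds the pole order on points with values in any $k$-algebra. We write $\beta\leq_C\beta'$ if $\beta'-\beta$ is a nonnegative combination of the $\al_i^\vee$.

\begin{prop}\label{poles.prop}
Let $\beta\in Q^\vee$. For all $\nu\in Q^\vee$ sufficiently deep in $C$,
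\[
t_{\nu+\beta}\,v\leq t_\nu*w\iff\beta\leq_C\beta_C(v,w).
\]
\end{prop}

\begin{proof}
We take $\dot t_\nu\in T(F)$. The Iwahori factorization gives $\I(k)\dot t_\nu\I(k)\subset U^-(F)\dot t_\nu\I(k)$. Hence $U^-(F)\dot t_\nu\tX_w(k)$ contains a dense subset of $\tX_{t_\nu*w}$, and
\[
\beta_C(v,t_\nu*w)\leq_C\nu+\beta_C(v,w).
\]
If $t_{\nu+\beta}v\leq t_\nu*w$, then evaluating the minors at $\dot t_{\nu+\beta}\dot v$ gives $\beta\leq_C\beta_C(v,w)$.

For the converse, Lemma \ref{bruhat.lem}(1) reduces us to $\beta=\beta_C(v,w)$. As $\tX_w$ is irreducible, some $g\in\tX_w(k)$ attains all the $m_i$ at once. Then $g=n^-an\dot v$, where $a\in T(F)$ lifts $t_\beta$. For $\nu$ deep in $C$ we have $\dot t_\nu n^-\dot t_\nu^{-1}\in\I(k)$. So $\tX_{t_\nu*w}$ contains
\[
\dot t_\nu an\dot v=n'\,\dot t_\nu a\dot v,\qquad n'\in U(F).
\]
Let $\eta$ be a strictly dominant $F$-rational cocharacter of $T$. The elements $\eta(c)$, $c\in k^\times$, lie in $\I$ and fix the image of $\dot t_\nu a\dot v$ in the flag variety. Moreover $\eta(c)n'\eta(c)^{-1}$ tends to $1$ as $c\to0$. Thus $\dot t_\nu a\dot v\in\tX_{t_\nu*w}$, which means $t_{\nu+\beta}v\leq t_\nu*w$.
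\end{proof}

\begin{cor}\label{poles.cor}
\leavevmode
\begin{enumerate}
\item If $t_\beta v\leq w$, then $\beta\leq_C\beta_C(v,w)$. The converse holds if $t_\beta v$ is $C$-positive.
\item If $v\leq w$, then all $m_i\geq0$, and $J_C(v,w)=\{i:m_i>0\}$.
\item If $v$ is $C$-positive, then $\ell(w)-\ell(v)\geq2\sum_i m_i$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), evaluate the minors at $\dot t_\beta\dot v$. The converse follows from the proposition and Lemma \ref{bruhat.lem}(2). Part (2) follows from (1) with $\beta=0$ and the proposition. For (3), compare lengths in the proposition with $\beta=\beta_C(v,w)$. The left side has length $\ell(t_\nu)+\ell(v)+2\sum m_i$, and the right side has length at most $\ell(t_\nu)+\ell(w)$.
\end{proof}

\begin{prop}\label{necessary.prop}
If $S_w$ is not normal at $v$, then $J(v,w)$ is critical.
\end{prop}

\begin{proof}
By Lemma \ref{criterion.lem}, some nonzero $\xi=\sum_{n\geq1}z_nu^{-n}$ with $z_n\in\z$ is tangent to $X_w$ at $v$. Let $C$ be any chamber and $i\notin J_C(v,w)$. Then $m_i=0$, so
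\[
\Delta_i(1+\ve\xi)=1+\ve\,\omega_i(\xi)
\]
has no pole. Hence $\omega_i(z_n)=0$ for all $n$. The same holds for the Galois conjugates of $\omega_i$, as $\xi$ is $\sigma$-invariant. So every $z_n$ lies in $\bigcap_C\z_{J_C(v,w)}=\z_{J(v,w)}$, and Lemma \ref{critical.lem} applies.
\end{proof}

\section{Tangent vectors from subgroups of rank one}\label{rankone.sec}

For $\al\in\Sigma$, let $G_\al\subset\Gs$ be the derived group of the Levi subgroup of relative semisimple rank one attached to $\al$. It is $\SL_2$, $\operatorname{Res}_{F'/F}\SL_2$ or $\SU_3$. The last case occurs only for odd unitary groups. Let $\h_\al\subset\h$ be the span of the absolute coroots of $G_\al$.

The walls in direction $\al$ are the vertices of the apartment of $G_\al$. For $\SU_3$, every second one is absolutely special.

\begin{lem}\label{rankone.lem}
Let $v\in W$ and $\al\in\Sigma$.
\begin{enumerate}
\item If $G_\al\neq\SU_3$, then $\h_\al^{(1)}$ is tangent to $X_{t_{\al^\vee}v}\cup X_{t_{-\al^\vee}v}$ at $v$.
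\item Suppose $\kappa(v,\al)\geq1$. If $G_\al=\SU_3$, suppose also that one of the walls in direction $\al$ between $\bba$ and $v\bba$ is absolutely special for $G_\al$. Then $\h_\al^{(1)}$ is tangent to $X_{t_{\al^\vee}v}$ at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\I_\al\subset\I$ be the Iwahori group of $G_\al$ attached to the strip in direction $\al$ containing $\bba$. Write $v=v_\al v_0$, where $v_\al$ lies in the affine Weyl group $\langle s,s'\rangle$ of $G_\al$ and $v_0\bba$ lies in this strip. Then $\dot v_0^{-1}\I_\al\dot v_0\subset\I$. So $g\mapsto g\dot v_0$ maps the closure of $\I_\al\dot x\I_\al$ into $\tX_{xv_0}$ for every $x\in\langle s,s'\rangle$. We may therefore replace $\Gs$ by $G_\al$ and $v$ by $v_\al$. Then $\{t_{\pm\al^\vee}\}=\{ss',s's\}$ and $\ell(v)=|\kappa(v,\al)|$.

If $G_\al=\SL_2$ and $e>1$, then $\h_\al^{(1)}=0$. Next let $G_\al=\operatorname{Res}_{F'/F}\SL_2$, allowing $F'=F$. After conjugation by the adjoint torus, $\I_\al$ is the standard Iwahori group. Over $R=k[a,b]/(a^2,b^2)$ consider
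\[
g=\begin{pmatrix}1&au^{-1}\\0&1\end{pmatrix},\qquad g'=\begin{pmatrix}1&0\\b&1\end{pmatrix}.
\]
After naming the generators suitably, $g\in\tX_s(R)$ and $g'\in\tX_{s'}(R)$. We have
\[
gg'=(1+ab\,\xi)\,g'g,\qquad \xi=u^{-1}\operatorname{diag}(1,-1),
\]
and $\xi$ spans $\h_\al^{(1)}$. Both $gg'\dot v$ and $g'g\dot v$ give $R$-points of $Y=X_{s*s'*v}\cup X_{s'*s*v}$. They agree modulo the ideal $(ab)$, which is killed by the maximal ideal of $R$. So their difference $\xi$ is tangent to $Y$ at $v$.

If $v=1$, then $Y=X_{ss'}\cup X_{s's}$. Otherwise $Y=X_{v^+}$, where $v^+$ has length $\ell(v)+2$ and the same first letter as $v$. Thus $v^+=t_{\pm\al^\vee}v$, with the sign of $\kappa(v,\al)$. This proves (1), and (2) for these groups.

Finally let $G_\al=\SU_3$, and let $s$ fix the absolutely special vertex of the base alcove. By \cite[Prop.~6.1]{HLR}, the tangent space of the quasi-minuscule Schubert variety at the base point of the corresponding Grassmannian contains $\h_\al^{(1)}$. Its preimage in the flag variety is $X_{ss's}$. Hence $(1+\ve\xi)\dot s$ lies in $\tX_{ss's}$ for $\xi\in\h_\al^{(1)}$.

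By hypothesis there is a reduced factorization $v=v_1sv_2$, and then $v_1ss'sv_2=t_{\al^\vee}v$ is reduced. Multiply by $\dot v_1$ on the left and by $\dot v_2$ on the right. Since $\operatorname{Ad}(\dot v_1)$ preserves $\h_\al^{(1)}$, this proves (2).
\end{proof}

\section{The normal locus}\label{locus.sec}

\subsection{Regular points}

\begin{prop}\label{regular.prop}
Let $v\leq w$, with $v$ being $r$-regular and $C$-positive. Then $J_C(v,w)=\{i:t_{\al_i^\vee}v\leq w\}$, and $S_w$ is non-normal at $v$ if and only if this set is critical.
\end{prop}

\begin{proof}
For positive $\al$ we have $\langle\al,\al_i^\vee\rangle\geq-r$, so $t_{\al_i^\vee}v$ is $C$-positive. Corollary \ref{poles.cor} gives the formula for $J=J_C(v,w)$.

If $\SU_3$ occurs among the $G_\al$, then $r=2$. So Lemma \ref{rankone.lem}(2) applies to every $\al_i$, and $\h_J^{(1)}=\sum_{i\in J}\h_{\al_i}^{(1)}$ is tangent to $X_w$ at $v$. If $J$ is critical, then $S_w$ is non-normal at $v$ by Lemmas \ref{criterion.lem} and \ref{critical.lem}. The converse is Proposition \ref{necessary.prop}, since a set containing a critical set is critical.
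\end{proof}

\subsection{Special vertices}\label{special.sec}
Let $y$ be as in Theorem \ref{local.thm}(b), and let $v\leq w$ be longest in their cosets modulo $W_y$. Let $C$ be the chamber containing $vy-q$. Then $v\bba$ is the alcove with vertex $vy$ inside $vy+C$. Hence
\begin{equation}\label{kappa.eq}
\kappa(v,\al)=\lceil\al(vy-q)\rceil\geq1\qquad\text{for all }\al>0 .
\end{equation}

\begin{prop}\label{special.prop}
The variety $S_w$ is non-normal at $v$ if and only if $J=J_C(v,w)$ is critical.
\end{prop}

\begin{proof}
As before, it suffices to show that $\h_J^{(1)}$ is tangent to $X_w$ at $v$. Put $\beta=\beta_C(v,w)$.

\emph{Step 1: $t_\beta v$ is $C$-positive.} For $\nu$ deep in $C$, write $t_\nu*w=t_\nu w'$ with $w'\leq w$ and lengths adding. The length formula shows that $w'$ is $C$-positive. The element $t_\nu w'$ is longest in its coset modulo $W_y$ and lies deep in $C$. Therefore $w'\bba$ is the alcove with vertex $w'y$ inside $w'y+C$, and $w'=t_{\beta'}v$ with $\beta'=w'y-vy$. Proposition \ref{poles.prop} gives $\beta'\leq_C\beta$ and $t_{\nu+\beta}v\leq t_{\nu+\beta'}v$. Comparing lengths gives $\beta'=\beta$.

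\emph{Step 2: a choice of roots.} For each $i\in J$ we define a positive root $\gamma_i$ such that $\gamma_i^\vee\leq_C\beta$ and $t_{\gamma_i^\vee}v$ is $C$-positive. Let $J_0$ be the connected component of $i$ in $J$. If $\Sigma$ is simply laced, all roots count as long.

Suppose first that $J_0$ contains a long root. Take a shortest path $i=i_0,\dots,i_m$ in $J_0$ ending at a long root, and put $\gamma_i=s_{i_0}\cdots s_{i_{m-1}}\al_{i_m}$. Then
\[
\gamma_i^\vee=\al_{i_0}^\vee+\dots+\al_{i_m}^\vee\leq_C\beta .
\]
Since $\gamma_i$ is long, $\langle\al,\gamma_i^\vee\rangle\geq-1$ for all $\al>0$. So $t_{\gamma_i^\vee}v$ is $C$-positive by \eqref{kappa.eq}.

Suppose now that $J_0$ consists of short roots, and put $\gamma_i=\al_i$. Let $r_0\in\{2,3\}$ be the ratio of the squared root lengths. Assume that $\kappa(v,\al)+\langle\al,\al_i^\vee\rangle<0$ for some $\al>0$. By \eqref{kappa.eq}, the root $\al$ is long, $\langle\al,\al_i^\vee\rangle=-r_0$, and $\kappa(v,\al)<r_0$.

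A long root that is not orthogonal to $J_0$ does not lie in the span of $J$. So the $W_J$-antidominant conjugate $\al'$ of $\al$ is still positive. It is obtained from $\al$ by subtracting simple roots, so $\kappa(v,\al')\leq\kappa(v,\al)<r_0$ by \eqref{kappa.eq}. Also $\al'$ is long and not orthogonal to $J_0$, so $\langle\al',\al_j^\vee\rangle=-r_0$ for some $j\in J_0$. As $\beta$ has support $J$, we get $\langle\al',\beta\rangle\leq-r_0$. Thus $\kappa(t_\beta v,\al')<0$, contradicting Step 1.

\emph{Step 3: tangent vectors.} By Corollary \ref{poles.cor}(1), we have $t_{\gamma_i^\vee}v\leq w$ for $i\in J$. The wall in direction $\gamma_i$ through $vy$ separates $\bba$ from $v\bba$. It is absolutely special for $G_{\gamma_i}$ if $y$ is absolutely special. So $\h_{\gamma_i}^{(1)}$ is tangent to $X_w$ at $v$, by Lemma \ref{rankone.lem}(2).

It remains to see that $\sum_{i\in J}\h_{\gamma_i}\supset\h_J$. Starting from any absolute node over $i$, lift the path $i_0,\dots,i_m$ to the absolute Dynkin diagram. The sum of the simple coroots along the lift is an absolute coroot with image $\gamma_i^\vee$ in $X_*(T)_\Gamma$. It is therefore a coroot of $G_{\gamma_i}$. By induction on $m$, the space $\sum\h_{\gamma_i}$ contains every absolute simple coroot over $J$.
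\end{proof}

\begin{proof}[Proof of Corollary \ref{Gr.cor}]
Translate to the neutral component. Then $\lambda$ and $\mu$ correspond to the longest elements $v$ and $w$ of two double cosets in $W_{y'}\backslash W/W_y$, for absolutely special vertices $y'$ and $y$ of $\bba$. Both are $C$-positive, where $C$ is the chamber at $y'$ opposite to $\bba$. Hence $t_\nu*w=t_\nu w$, and Step 1 gives $\beta_C(v,w)=wy-vy$. This has the same support as $\mu-\lambda$, up to the opposition involution, which preserves criticality.
\end{proof}

\begin{ex}
For $\PGL_p$, the normal locus of $\Gr_{\leq\mu}$ consists of the orbits $\lambda$ for which $\mu-\lambda$ does not have full support. So the open set of \cite[Cor.~1.3]{BR} is the whole normal locus in this case. For $\PGL_n$ with $n>p$, that open set can contain non-normal points, and the statement of loc.\ cit.\ (arXiv version) needs to be adjusted. For instance, take $n=4$, $p=2$, $\mu=(2,0,0,-2)$ and $\lambda=(1,1,-1,-1)$. Then $\mu-\lambda=\al_1^\vee+\al_3^\vee$ has critical support. The tangent vector responsible is $t^{-1}(\al_1^\vee+\al_3^\vee)=t^{-1}\mathrm{Id}$.
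\end{ex}

\subsection{General facets in types $A$ and $C$}
Let $\Gs$ be $\SL_n$ or $\mathrm{Sp}_{2n}$, and let $E$ be the set of weights of its standard representation. The space $\z$ is spanned by the identity matrix $z$. The group $\I$ is the stabilizer of a complete periodic chain of lattices $L=\bigoplus_{\chi\in E}L_\chi$, which is self-dual in type $C$.

For two lattices $L,L'$ of the chain put
\[
\rho(x)=\rho_{L,L'}(x)=\dim_k(L+\dot xL')/L .
\]
We use the rank criterion for the Bruhat order:
\begin{equation}\label{rank.eq}
x\leq w\iff\rho_{L,L'}(x)\leq\rho_{L,L'}(w)\text{ for all }L,L' .
\end{equation}
In type $A$ this is \cite[Thm.~8.3.7]{BB05}. In type $C$ it follows because the Bruhat order is inherited from $\SL_{2n}$ \cite[Prop.~2.3]{KR00}.

Given $v$ and a pair $(L,L')$, define integers $\lambda_\chi$ by $\dot vL'=\bigoplus t^{-\lambda_\chi}L_\chi$. Then
\begin{equation}\label{rho.eq}
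\rho(t_\mu v)=\sum_{\chi\in E}\max(\lambda_\chi+\langle\chi,\mu\rangle,0).
\end{equation}

\begin{prop}\label{AC.prop}
For $v\leq w$, the following are equivalent:
\begin{enumerate}
\item $S_w$ is non-normal at $v$.
\item $J(v,w)$ is critical.
\item For every pair $(L,L')$ with $\rho(v)=\rho(w)$, no $\lambda_\chi$ is zero, and the size of $P=\{\chi:\lambda_\chi>0\}$ is divisible by $p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2): This is Proposition \ref{necessary.prop}.

\smallskip\noindent
(2)$\Rightarrow$(3): Call $A\subset E$ admissible if, in type $C$, it contains no pair $\{\chi,-\chi\}$. In type $A$ every subset is admissible. Let $A$ be admissible with $p\nmid\#A$. For a suitable chamber, the principal minor on $A$ is $\Delta_i$ with $i=\#A$. By (2) we have $m_i\geq1$.

For $g\in\I(k)\dot w\I(k)$, the operator $g\dot v^{-1}\operatorname{diag}(t^{-\lambda_\chi})$ maps $L$ onto $gL'$. By the theory of elementary divisors, its minors in a basis of $L$ have poles of order at most $\rho(w)$. Taking the principal minor on $A$, we get
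\begin{equation}\label{slack.eq}
\rho(w)\geq1+\sum_{\chi\in A}\lambda_\chi .
\end{equation}

Suppose that a pair $(L,L')$ violates (3). Then $A=P$, or $A=P\cup\{\chi\}$ with $\lambda_\chi=0$, satisfies $p\nmid\#A$ and $\sum_A\lambda_\chi=\rho(v)=\rho(w)$. This contradicts \eqref{slack.eq} provided $A$ is admissible.

We arrange this in type $C$ as follows. By self-duality of the chain, there is $c\in\mathbb Z$ with $\lambda_\chi+\lambda_{-\chi}\in\{c-1,c,c+1\}$ for all $\chi$. Dualizing both lattices replaces $\lambda_\chi$ by $-\lambda_{-\chi}$ and $c$ by $-c$, and changes $\rho$ by a constant. So the dual pair also violates (3), and we may assume $c\leq0$. Then $P$ is admissible.

If some $\lambda_\chi$ is zero, we may further assume that $\lambda_{-\chi}\leq0$ for one such $\chi$. This is automatic for $c<0$, and for $c=0$ it is achieved by dualizing. Then $P\cup\{\chi\}$ is admissible too.

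\smallskip\noindent
(3)$\Rightarrow$(1): For each pair $(L,L')$ we find a set of roots $R=-R$ such that $z$ lies in the span of the coroots of $R$, and
\begin{equation}\label{good.eq}
\rho(t_{\al^\vee}v)\leq\rho(w)\qquad\text{for all }\al\in R .
\end{equation}

If $\rho(v)<\rho(w)$, let $R$ be the set of long roots. Their coroots span $\h$. Each pairs positively with exactly one $\chi$, with value $1$. So \eqref{good.eq} follows from \eqref{rho.eq}.

If $\rho(v)=\rho(w)$, put $\gamma=\sum_{\chi\in P}\chi$ and $R=\{\al:\langle\gamma,\al^\vee\rangle=0\}$. No $\lambda_\chi$ is zero and $|\langle\chi,\al^\vee\rangle|\leq1$. So \eqref{rho.eq} gives $\rho(t_{\al^\vee}v)=\rho(v)+\langle\gamma,\al^\vee\rangle$, which proves \eqref{good.eq}. The weight $\gamma$ is zero or conjugate to a fundamental weight, so the coroots of $R$ span $\ker\gamma\subset\h$. This kernel contains $z$, since $\gamma(z)=\#P=0$ in $k$.

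By Lemma \ref{rankone.lem}(1), the vector $t^{-1}z$ is tangent at $v$ to $Y_R=\bigcup_{\al\in R}X_{t_{\al^\vee}v}$. It is therefore tangent to the scheme-theoretic intersection $Y$ of the finitely many $Y_R$ that occur.

Each $X_x$ has a Frobenius splitting compatible with all its Schubert subvarieties \cite[Thm.~8.4, \S9]{PR08}. Hence $Y$ is reduced \cite[Prop.~1.2.1]{BK05}, and so it is a union of Schubert varieties $X_x$. By \eqref{rank.eq} and \eqref{good.eq}, each such $x$ satisfies $\rho(x)\leq\rho(w)$ for all pairs, so $x\leq w$. Thus $Y\subset X_w$, and Lemma \ref{criterion.lem} gives (1).
\end{proof}

This completes the proof of Theorem \ref{local.thm}.

\section{The codimension of the non-normal locus}\label{codim.sec}

\subsection{Proof of Theorem \ref{main.thm}}
Write $\bar x$ for the linear part of $x\in W$.

\begin{lem}\label{demazure.lem}
Let $v$ and $w$ be $1$-regular and $C$-positive. For every $x\in W$ there is $x'\in W$ such that $x*v=x'v$ and $x*w=x'w$, and both elements are $1$-regular and $\bar x'C$-positive.
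\end{lem}

\begin{proof}
By induction we may assume that $x=s$ is simple. Let $\al_s$ be the vector part of the corresponding simple affine root. Then $sv>v$ if and only if $\kappa(v,\al_s)\geq0$, that is, if and only if $\al_s$ is positive on $C$. The same holds for $w$.

If $\al_s$ is negative on $C$, take $x'=1$. Otherwise take $x'=s$. For $\al>0$ we then have $\kappa(sv,\bar s\al)=\kappa(v,\al)-\kappa(s,\al)\geq\kappa(v,\al)$, and likewise for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
The non-normal locus is closed and Iwahori stable, so it is a union of Schubert varieties.

(1) Suppose that $S_w$ is non-normal at $v$, and choose $C$ such that $v$ is $C$-positive. By Proposition \ref{necessary.prop}, the set $J_C(v,w)$ is critical. Corollary \ref{poles.cor} gives
\[
\ell(w)-\ell(v)\geq2\,\#J_C(v,w)\geq2d .
\]
The Cohen--Macaulay property at normal points is part of Lemma \ref{criterion.lem}.

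(2) By \cite[Thm.~1.1]{HLR} there is $N$ such that $S_x$ is non-normal whenever $\ell(x)=N$. It is then non-normal at the base point. For $\ell(w)<N$ there is nothing to prove. Otherwise write $w=xv$ with $\ell(x)=N$ and $\ell(v)=\ell(w)-N$. By Lemma \ref{criterion.lem}, some nonzero $\xi\in\bigoplus_{n\geq1}\z^{(n)}$ has $1+\ve\xi$ in $\tX_x$. Then $(1+\ve\xi)\dot v$ lies in $\tX_w$, so $S_w$ is non-normal at $v$.

(3) Let $C$ be the chamber of $w$, let $J$ be a minimal critical set, and put $v_J=t_{-\beta_J}w$. Since $\langle\al_j,\beta_J\rangle\leq2$, we have $\kappa(v_J,\al_j)\geq r$ for all $j\in\Pi$. The inequality
\[
\kappa(x,\al+\al')\geq\kappa(x,\al)+\kappa(x,\al')-1
\]
then shows that $v_J$ is $r$-regular and $C$-positive. In particular $\ell(w)-\ell(v_J)=2\,\#J$. By Corollary \ref{poles.cor}(1) we have $\beta_J\leq_C\beta_C(v_J,w)$, and hence $v_J\leq w$. So $S_w$ is non-normal at $v_J$ by Proposition \ref{regular.prop}.

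Conversely, suppose that $S_w$ is non-normal at some $v$, not assumed regular. By Proposition \ref{necessary.prop}, the set $J(v,w)$ contains a minimal critical set $J$. Choose a chamber $C'$ such that $v$ is $C'$-positive. Let $\beta'$ be the sum of the simple coroots of $C'$ indexed by $J$, and let $\nu$ be deep in $C'$.

Write $t_\nu*v_J=t_\nu v'$ with $v'\leq v_J$, and apply Lemma \ref{demazure.lem} to $v_J$, $w$ and $x=t_\nu$. Since $t_\nu v'$ lies deep in $C'$, we have $\bar x'C=C'$, and so $\bar x'\beta_J=\beta'$. Thus $t_\nu*w=x't_{\beta_J}v_J=t_{\nu+\beta'}v'$. As $\beta'\leq_{C'}\beta_{C'}(v,w)$, Proposition \ref{poles.prop} gives
\[
t_{\nu+\beta'}\,v\ \leq\ t_\nu*w\ =\ t_{\nu+\beta'}\,v'\ \leq\ t_{\nu+\beta'}*v_J .
\]
By Lemma \ref{bruhat.lem}(2), we conclude that $v\leq v_J$.
\end{proof}

\subsection{Some remarks on the remaining cases}
The restriction on odd unitary groups in Theorem \ref{local.thm}(b) cannot be dropped.

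\begin{ex}\label{PU3.ex}
Let $G=\mathrm{PU}_3$ and $p=3$. Let $s$ fix the absolutely special vertex of $\bba$, let $s'$ fix the other vertex, and take $v=s'$ and $w=s'ss'$. The two elements $t_{\pm\al^\vee}v$ are $w$ and $s$. Both are $\leq w$, so $J(v,w)=\Pi$ is critical.

However, $X_w$ is smooth: this is the case of exotic smoothness, see \cite{HR20}. Its tangent space at $v$ is spanned by the three root curves joining $v$ to $1$, $ss'$ and $s's$. So it contains no nonzero vector fixed by the maximal split torus, and $S_w$ is normal at $v$ by Lemma \ref{criterion.lem}. Compare the classification for $\mathrm{PU}_3$ in \cite{Bie}.
\end{ex}

We know of no such example for a split group. The proof of Proposition \ref{AC.prop} does not carry over to types $B$, $D$ and $E$, because the criterion \eqref{rank.eq} is not available there. For these types, the normal locus remains undetermined only when $w$ is not $(r+2)$-regular and is not longest in its coset modulo $W_y$ for any special vertex $y$. Even then, the only undecided points are the $v$ that are not $r$-regular and have $J(v,w)$ critical.

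\end{document}
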